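# Density estimation using the perceptron in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The perceptron discrepancy between two distributions is the largest gap between the masses they assign to a halfspace. Its known comparisons with total variation for Gaussian mixtures deteriorate exponentially in the dimension or in the number of components. We prove that for two mixtures of $k$ Gaussians with a common covariance, total variation is at most $k^{O(\log k)}$ times the perceptron discrepancy. This holds in every dimension, with no condition on the means or weights. Consequently, a one-neuron discriminator learns the output law of a piecewise affine generator with Gaussian noise at rate $\sqrt{d/n}$, up to a polylogarithmic factor whose exponent does not depend on the ambient dimension $d$. For arbitrary mixing distributions on the unit ball we obtain a dimension-free comparison with the optimal exponent $1/2$. Random halfspaces, and hence the energy distance, satisfy no such inequalities. Finally, for fixed $d$ we determine the minimax total variation rate of this last class, which was open. It is $(\log n/\log\log n)^{d/4}/\sqrt n$.

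## 1 Introduction

Generative models are often fitted by comparing them with data through a small family of test functions. In a GAN, this family is a parametric class of discriminators. It is natural to worry that a generator could pass all of these tests while being far from the truth.

Gerber, Jiang, Polyanskiy and Sun [GJPS23] studied the extreme case in which the discriminator is one neuron. Define the *perceptron discrepancy*

$$\overline{d_H}(\mu,\nu)=\sup_{v\in\mathbb R^d,\,b\in\mathbb R}\big|\mu\{\langle v,x\rangle\ge b\}-\nu\{\langle v,x\rangle\ge b\}\big|.$$

Let $\nu_n$ be the empirical distribution of $n$ i.i.d. observations from $\nu$. Given a class of generators $\mathcal G$, the *perceptron estimator* is any measurable choice of $\tilde\nu\in\mathcal G$ with

$$\overline{d_H}(\tilde\nu,\nu_n)\le\inf_{\mu\in\mathcal G}\overline{d_H}(\mu,\nu_n)+n^{-1/2}.\tag{1.1}$$

They showed that in fixed dimension, regularity of $\nu$ makes this estimator nearly optimal in total variation. One of their two main examples is

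$$\mathcal P_G(d)=\{\pi*\mathcal N(0,I_d):\operatorname{supp}\pi\subseteq\mathbb B(0,1)\},$$

for which they obtain the rate $C(d)(\log n)^{(d+1)/2}/\sqrt n$.

That bound is vacuous unless $n$ is exponential in $d$, so it leaves out the regime in which generative models are used. We show that the perceptron remains effective in this regime.

Besides $\mathcal P_G(d)$, we consider a class built on low-dimensional structure. Call the intersection of a ball of radius $R$ with an affine subspace of dimension at most $m$ through its center an *$(m,R)$-disc*. Define

$$\mathcal P_F(M,m,R)=\{\pi*\mathcal N(0,I_d):\pi\text{ is supported on a union of }M\ (m,R)\text{-discs}\}.$$

The discs are unknown and may lie anywhere in $\mathbb R^d$. When $m=0$, this is the class of all mixtures of $M$ standard Gaussians.

The class also contains the law of $g(U)+\mathcal N(0,I_d)$ whenever $U$ has an arbitrary distribution on $[0,1]^m$ and $g$ is piecewise affine with $M$ pieces and Lipschitz constant $R/\sqrt m$. ReLU networks are the standard example of such $g$.

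**Theorem 1.** *There are universal constants $C,c>0$ such that the following hold for all $n\ge d\ge1$.*

*(a) Let $\mathcal G=\mathcal P_F(M,m,R)$ and $k=M(6R^2+\log_2(n/d)+2)^m$. Then*

$$\sup_{\nu\in\mathcal G}\mathbb E\,\mathsf{TV}(\tilde\nu,\nu)\le C(4k)^{4+\log_2(M(m+1))}\sqrt{\frac dn}.$$

*(b) Let $\mathcal G=\mathcal P_G(d)$. Then*

$$\sup_{\nu\in\mathcal G}\mathbb E\,\mathsf{TV}(\tilde\nu,\nu)\le C\Big(\frac dn\Big)^{1/4}\exp\Big(\tfrac12\sqrt{\log(n/d)}\Big).$$

*If $n\le cd^3$, every estimator has worst-case risk at least $c(d/n)^{1/4}$ over this class.*

Estimating a single Gaussian already costs order $\sqrt{d/n}$. So for fixed $M,m,R$, part (a) is minimax optimal up to a power of $\log(en/d)$, uniformly in $d$. For $m=0$ it is optimal up to a constant depending on $M$. In both parts, a sample size linear in $d$ suffices for any fixed accuracy.

Theorem 1 follows from two comparison inequalities. The first is our main result.

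**Theorem 2.** *(a) Let $\mu$ and $\nu$ be mixtures of at most $k$ Gaussians on $\mathbb R^d$, all with the same nonsingular covariance. Suppose that all their means lie in an affine subspace of dimension $r\ge1$. Then*

$$\mathsf{TV}(\mu,\nu)\le(4k)^{3+\log_2r}\,\overline{d_H}(\mu,\nu).\tag{1.2}$$

*One can always take $r\le2k$. Hence, in every dimension,*

$$\overline{d_H}(\mu,\nu)\le\mathsf{TV}(\mu,\nu)\le(4k)^{4+\log_2k}\,\overline{d_H}(\mu,\nu).\tag{1.3}$$

*(b) For every $d$, all $\mu,\nu\in\mathcal P_G(d)$ and all $t\ge0$,*

$$\mathsf{TV}(\mu,\nu)^2\le4e^t\,\overline{d_H}(\mu,\nu)+3e^{-t^2/2}.\tag{1.4}$$

*In particular, $\mathsf{TV}\le\overline{d_H}^{\,1/2-o(1)}$ as $\overline{d_H}\to0$, uniformly in $d$. The exponent $1/2$ cannot be increased.*

Inequality (1.3) is a quantitative Cramér–Wold theorem: some one-dimensional projection retains a $k^{-O(\log k)}$ fraction of the total variation distance. It is linear and needs no separation, boundedness or minimum weight. It therefore covers mixtures whose components nearly cancel.

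The proof works with the difference of the two characteristic functions, which is a Gaussian times a sum of $2k$ exponentials. Total variation is controlled by a normalized $L^2$ norm of this function, and halfspaces detect its supremum. A rank argument passes from $L^q$ to $L^{2q}$ at a cost of $\sqrt{2k}$, whatever the dimension. About $\log_2r$ such steps lead from $L^2$ to $L^\infty$.

We also return to fixed dimension. The optimal logarithmic factor for $\mathcal P_G(d)$ in total variation is recorded as unknown in [GJPS23] and [JPW23]. We determine it.

**Theorem 3.** *For fixed $d\ge1$, as $n\to\infty$,*

$$\inf_{\hat\nu}\sup_{\nu\in\mathcal P_G(d)}\mathbb E\,\mathsf{TV}(\hat\nu,\nu)\asymp_d\frac1{\sqrt n}\Big(\frac{\log n}{\log\log n}\Big)^{d/4}.$$

The upper bound in Theorem 3 uses a kernel estimator rather than (1.1).

### 1.1 Contributions

We prove a Nikolskii inequality for sparse exponential sums whose constant is quasi-polynomial in the number of terms (Theorem 4). From it we derive the dimension-free comparison (1.3). Together with (1.4), this gives high-dimensional guarantees for the perceptron estimator (Theorem 1).

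We show that in high dimension the halfspace must be optimized. The average over halfspaces, through which all the comparisons in [GJPS23] are proved, can be as small as $d^{-\Omega(k)}$ for mixtures at constant total variation distance (Proposition 3).

We do not know whether the factor in (1.3) can be made polynomial in $k$. Proposition 2 shows that this would imply a super-exponential lower bound on the Waring rank of the determinant.

Theorem 3 settles the total variation rate for compactly supported Gaussian mixtures in each fixed dimension.

### 1.2 Related Work

The closest work is [GJPS23]. The concern that small discriminators may miss large errors was raised in [AGL+17]. Bai, Ma and Risteski [BMR19] answer it by designing a discriminator for each generator class, including one for Gaussian mixtures. The Yatracos class [Yat85] is also tailored to the generators. Such methods, and the compression schemes of [ABH+20], learn $k$-component mixtures with sample size polynomial in $k$ and $d$. Their dependence on $k$ is better than ours. The content of Theorem 1 is that the discriminator is a single halfspace. When the latent dimension is large, cryptographic assumptions rule out all polynomial-size discriminators [CLLM22].

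One-dimensional projections are a classical tool for learning Gaussian mixtures. Moitra and Valiant [MV10] use them with polynomial losses whose degree grows with $k$. Doss, Wu, Yang and Zhou [DWYZ23] obtain dimension-free comparisons of statistical distances and moment tensors for bounded means, with constants at least exponential in $k$. We know of no earlier bound of the form (1.3) that is subexponential in $k$.

Nikolskii inequalities for univariate exponential sums are studied in [BE00]. Our Lemma 1 is the standard trace-norm bound for an integral operator, and we iterate it using the tensor-power trick. The proof of (1.4) applies a principle from [ZLZ+18]: discriminators control a strong distance when the density ratio lies in their span. Dimension-free estimation of mixtures by likelihood goes back to [LB99], and approximation by moment matching to [GvdV01]. The example in Proposition 3 is a version of the parallel pancakes of [DKS17]. Related separations between fixed kernels and learned features appear in [DM21].

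In fixed dimension, Jia, Polyanskiy and Wu [JPW23] characterize the Hellinger rate of $\mathcal P_G(d)$ by local entropy. For $d=1$ the squared Hellinger rate is $\log n/(n\log\log n)$ [PW21, CW26]. Theorem 3 shows that total variation is strictly easier. Jung and Gao [JG26] characterize the total variation rate up to a factor $n^{o(1)}$. Kim and Guntuboyina [KG22] find the $L^2$ rate for unrestricted mixing distributions. Our kernel estimator combines Gaussian-based higher-order kernels [WS90] with a parametric start [HG95].

### 1.3 Notation

We write $|x|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, $\varphi$ for the standard Gaussian density and $Z$ for a standard Gaussian vector. Distributions are identified with their densities, so that $\mathsf{TV}(\mu,\nu)=\frac12\|\mu-\nu\|_1$. The Fourier transform is $\widehat f(\omega)=\int e^{-i\langle\omega,x\rangle}f(x)\,dx$. Constants hidden by $\lesssim$ and $\asymp$ are universal, except in Section 4.3 and the Appendix, where they depend on $d$.

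Set $e_\theta(x)=\varphi(x-\theta)/\varphi(x)=e^{\langle\theta,x\rangle-|\theta|^2/2}$. Since $\int e_\theta e_{\theta'}\varphi=e^{\langle\theta,\theta'\rangle}$, every compactly supported signed measure $\Delta$ satisfies

$$\|\Delta*\varphi\|_1^2\le\int\frac{(\Delta*\varphi)^2}{\varphi}=\sum_{j\ge0}\frac1{j!}\Big\|\int\theta^{\otimes j}\,d\Delta(\theta)\Big\|_F^2.\tag{1.5}$$

We use Fano's inequality in the following form. Suppose that $\nu_1,\dots,\nu_L$, with $L\ge4$, are pairwise $\epsilon$-separated in $\mathsf{TV}$, and that $n\,\mathrm{KL}(\nu_i\|\nu_0)\le\frac14\log L$ for some $\nu_0$ and all $i$. Then every estimator has risk at least $\epsilon/8$ at some $\nu_i$.

### 1.4 Structure

Section 2 proves the inequality for exponential sums. Section 3 proves Theorem 2 and discusses its tightness. Section 4 contains the applications to density estimation, and Section 5 treats random halfspaces. We conclude in Section 6. The lower bound of Theorem 3 is proved in the Appendix.

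## 2 Exponential Sums

### 2.1 The Diagonal of a Low-Rank Kernel

**Lemma 1.** *Let $\lambda$ be a $\sigma$-finite measure and let $B(x,y)=\sum_{j=1}^Nf_j(x)g_j(y)$, with $f_j,g_j\in L^2(\lambda)$. Then*

$$\int|B(x,x)|\,d\lambda(x)\le\sqrt N\,\|B\|_{L^2(\lambda\otimes\lambda)}.$$

*Proof.* Expand the $f_j$ and the $g_j$ in orthonormal bases of their spans, and take the singular value decomposition of the coefficient matrix. This gives

$$B(x,y)=\sum_{l}s_lu_l(x)v_l(y),$$

with at most $N$ terms, $s_l\ge0$, and orthonormal systems $(u_l)$ and $(v_l)$. The identity holds whenever $x$ and $y$ both avoid a fixed $\lambda$-null set, so it holds almost everywhere on the diagonal. Since $\int|u_lv_l|\,d\lambda\le1$, the integral is at most $\sum_ls_l\le\sqrt N(\sum_ls_l^2)^{1/2}$. ∎

### 2.2 A Nikolskii Inequality

An *exponential sum with $N$ terms* is a function $F(\omega)=\sum_{j=1}^Nc_je^{-i\langle\omega,\theta_j\rangle}$ on $\mathbb R^r$, with $c_j\in\mathbb C$ and $\theta_j\in\mathbb R^r$. Put $G(\omega)=F(\omega)e^{-|\omega|^2/2}$. For $q\ge1$ define

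$$\|F\|_{(q)}^q=\mathbb E\,|F(Z/\sqrt q)|^q=\Big(\frac q{2\pi}\Big)^{r/2}\int_{\mathbb R^r}|G|^q.\tag{2.1}$$

The first expression will let us change $q$ at a dimension-free cost. The second will let us reach $\|G\|_\infty$.

**Theorem 4.** *Every exponential sum on $\mathbb R^r$ with $N$ terms satisfies*

$$\|F\|_{(2)}\le(2N)^{\log_2(2r)}\,\|G\|_\infty.$$

*Proof.* We first show that for every integer $q\ge1$,

$$\|F\|_{(q)}\le\sqrt N\,\|F\|_{(2q)}.\tag{2.2}$$

The function $F^q$ is an exponential sum with at most $N^q$ terms. Hence the kernel

$$B(x,y)=F\Big(\frac{x+y}2\Big)^q$$

is a sum of at most $N^q$ products of bounded functions. Its diagonal is $F^q$. Apply Lemma 1 with $\lambda=\mathcal N(0,I_r/q)$. The average of two independent draws from $\lambda$ has law $\mathcal N(0,I_r/(2q))$, so

$$\mathbb E|F(Z/\sqrt q)|^q\le N^{q/2}\Big(\mathbb E|F(Z/\sqrt{2q})|^{2q}\Big)^{1/2}.$$

Taking $q$-th roots gives (2.2).

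Now let $J\ge2$ be the smallest integer with $2^J\ge r$, and set $q=2^J$. Iterating (2.2) gives $\|F\|_{(2)}\le N^{(J-1)/2}\|F\|_{(q)}$. By (2.1) and the bound $|G|^q\le\|G\|_\infty^{q-2}|G|^2$,

$$\|F\|_{(q)}^q\le(q/2)^{r/2}\,\|G\|_\infty^{q-2}\,\|F\|_{(2)}^2.$$

We may assume $F\ne0$. Combining the two inequalities and dividing by $\|F\|_{(2)}^2$ yields

$$\|F\|_{(2)}^{q-2}\le N^{q(J-1)/2}\,(q/2)^{r/2}\,\|G\|_\infty^{q-2}.$$

Both $q$ and $r$ are at most $2(q-2)$. Therefore

$$\|F\|_{(2)}\le N^{J-1}(q/2)\|G\|_\infty=(2N)^{J-1}\|G\|_\infty.$$

Finally, $2^{J-1}\le2r$. ∎

## 3 Main Comparison: TV Versus the Perceptron

### 3.1 Finite Mixtures

*Proof of Theorem 2(a).* Both distances are invariant under invertible affine maps. We may therefore assume that the covariance is $I_d$ and that the means lie in $\mathbb R^r\times\{0\}$. Discarding the last $d-r$ coordinates preserves $\mathsf{TV}$ and does not increase $\overline{d_H}$, so we may assume $d=r$.

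Write $\mu-\nu=\sum_{j=1}^Nc_j\varphi(\cdot-\theta_j)$, with $N=2k$ and $c_j\in\mathbb R$. In the notation of Section 2.2, $\widehat{\mu-\nu}=G$.

**Step 1: from total variation to $\|F\|_{(2)}$.** Let $\psi_j=\sqrt{\varphi(\cdot-\theta_j)}$. The kernel $B(x,y)=\sum_jc_j\psi_j(x)\psi_j(y)$ has diagonal $\mu-\nu$. Since $\int\psi_i\psi_j=e^{-|\theta_i-\theta_j|^2/8}$,

$$\|B\|_2^2=\sum_{i,j}c_ic_je^{-|\theta_i-\theta_j|^2/4}=\mathbb E|F(Z/\sqrt2)|^2.$$

Lemma 1 with Lebesgue measure gives

$$2\,\mathsf{TV}(\mu,\nu)\le\sqrt N\,\|F\|_{(2)}.\tag{3.1}$$

**Step 2: from $\|G\|_\infty$ to halfspaces.** Fix a unit vector $v$, and let $f_v$ be the density of the pushforward of $\mu-\nu$ under $x\mapsto\langle v,x\rangle$. For every $t\in\mathbb R$ we have $|G(tv)|=|\widehat{f_v}(t)|\le\|f_v\|_1$.

The ratio $f_v/\varphi$ is a real linear combination of at most $N$ functions $s\mapsto e^{as}$. By Rolle's theorem and induction on $N$, it either vanishes identically or has at most $N-1$ real zeros. So the line splits into at most $N$ intervals on each of which $f_v$ has constant sign.

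The preimage of an interval is a difference of two nested halfspaces, up to a null set. Each interval therefore contributes at most $2\,\overline{d_H}(\mu,\nu)$ to $\|f_v\|_1$. Hence

$$\|G\|_\infty\le\sup_v\|f_v\|_1\le2N\,\overline{d_H}(\mu,\nu).\tag{3.2}$$

**Step 3.** Combining (3.1), Theorem 4 and (3.2),

$$\mathsf{TV}(\mu,\nu)\le N^{3/2}(2N)^{1+\log_2r}\,\overline{d_H}(\mu,\nu)\le(4k)^{3+\log_2r}\,\overline{d_H}(\mu,\nu).\qquad∎$$

**Remark 1.** The common covariance is needed, even for $k=1$. The laws $\mathcal N(0,I_d)$ and $\mathcal N(0,(1+d^{-1/2})I_d)$ are separated by a constant in total variation, as the statistic $|x|^2$ shows. Their perceptron discrepancy is $O(d^{-1/2})$.

### 3.2 Mixtures on the Unit Ball

*Proof of (1.4).* Write $\mu-\nu=\Delta*\varphi$, where $\Delta$ is a difference of two probability measures on $\mathbb B(0,1)$. The ratio $(\mu-\nu)/\varphi=\int e_\theta\,d\Delta(\theta)$ is a superposition of functions of one linear coordinate. Thus

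$$4\,\mathsf{TV}(\mu,\nu)^2\le\int\frac{(\mu-\nu)^2}{\varphi}\le2\sup_{|\theta|\le1}\Big|\int e_\theta\,(\mu-\nu)\Big|.$$

The integral vanishes at $\theta=0$. Otherwise write $\theta=\rho v$, with $0<\rho\le1$ and $|v|=1$, and set $D(b)=(\mu-\nu)\{\langle v,x\rangle\ge b\}$. Then

$$\int e_\theta\,(\mu-\nu)=e^{-\rho^2/2}\int_{\mathbb R}\rho e^{\rho b}D(b)\,db.$$

We have $|D(b)|\le\overline{d_H}(\mu,\nu)$ for all $b$, and $|D(b)|\le e^{-(b-1)^2/2}$ for $b\ge1$. Splitting the integral at $b=t+2$ bounds its absolute value by

$$e^{t+2}\,\overline{d_H}(\mu,\nu)+\int_{t+2}^\infty e^{3/2-(b-2)^2/2}\,db\le8e^t\,\overline{d_H}(\mu,\nu)+6e^{-t^2/2}.$$

This proves (1.4). ∎

Taking $t=\sqrt{2\log(1/\delta)}$, where $\delta=\overline{d_H}(\mu,\nu)$, gives $\mathsf{TV}^2\le7\delta e^{\sqrt{2\log(1/\delta)}}$.

### 3.3 Tightness

For an orthonormal frame $U=(u_1,\dots,u_r)$ in $\mathbb R^d$, let $P_U$ be the projection onto its span. Define

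$$\nu_U=\frac1{2r}\sum_{i=1}^r\big(\mathcal N(u_i,I_d)+\mathcal N(-u_i,I_d)\big)\in\mathcal P_G(d).$$

**Proposition 1.** *For all frames $U,V$ of size $r$:*

1. $\mathrm{KL}(\nu_U\|\varphi)\le1/r$ *and* $\overline{d_H}(\nu_U,\varphi)\le1/r$;
2. $\mathsf{TV}(\nu_U,\varphi)\gtrsim r^{-1/2}$;
3. *if* $\|P_U-P_V\|_F^2\ge ar$, *then* $\mathsf{TV}(\nu_U,\nu_V)\gtrsim a^{3/2}r^{-1/2}$.

*Proof.* In this proof, norms of functions are taken in $L^p(\varphi)$. The function

$$h_U=\frac{\nu_U}\varphi-1=\frac1r\sum_{i=1}^r\big(e^{-1/2}\cosh\langle u_i,x\rangle-1\big)$$

is an average of $r$ i.i.d. centered variables. Hence $\|h_U\|_2^2=(\cosh1-1)/r$ and $\|h_U\|_4\lesssim r^{-1/2}$. The first identity bounds the KL divergence.

For a unit vector $v$, a second-order Taylor expansion of the Gaussian distribution function shows that each halfspace with normal $v$ has discrepancy at most $r^{-1}\sum_i\langle u_i,v\rangle^2\le1/r$. This proves the first claim.

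Hölder's inequality gives $\|h\|_1\ge\|h\|_2^3/\|h\|_4^2$ for any $h\neq0$. Applied to $h_U$, it proves the second claim. The $j=2$ term of (1.5) gives $\|h_U-h_V\|_2^2\ge\|P_U-P_V\|_F^2/(2r^2)$. Applying Hölder's inequality to $h_U-h_V$ proves the third claim. ∎

Letting $r=d\to\infty$ shows that the exponent $1/2$ is optimal, which completes the proof of Theorem 2.

Let $K(k)$ be the best constant in the upper bound of (1.3), over all dimensions. Proposition 1 also gives $K(k)\gtrsim\sqrt k$. The next result indicates why a polynomial upper bound may be difficult. The real *Waring rank* of a form of degree $\ell$ is the least number of $\ell$-th powers of real linear forms whose span contains it.

**Proposition 2.** *If $s_\ell$ is the real Waring rank of the $\ell\times\ell$ determinant, then $K((\ell+1)s_\ell)\ge2^{-1-\ell/2}\sqrt{\ell!}$. In particular, $K(k)\le k^{O(1)}$ would imply $s_\ell\ge\ell^{\Omega(\ell)}$.*

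*Proof.* On the space of $\ell\times\ell$ matrices, let $f=\det(\partial)\varphi=(-1)^\ell\det(x)\varphi(x)$. This is a linear combination of $s_\ell$ directional derivatives of $\varphi$ of order $\ell$. Replacing them by finite differences exhibits $f$ as an $L^1$ limit of multiples of differences of two $(\ell+1)s_\ell$-component mixtures. Hence $\frac12\|f\|_1\le K((\ell+1)s_\ell)\sup_H|\int_Hf|$, where $H$ ranges over halfspaces.

Gram–Schmidt orthogonalization gives

$$\|f\|_1=\mathbb E|\det Z|=\prod_{j\le\ell}\mathbb E\chi_j\ge2^{-\ell/2}\sqrt{\ell!},$$

where $\chi_j$ is the length of a standard Gaussian vector in $\mathbb R^j$. The projection of $f$ on a matrix $v$ with $\|v\|_F=1$ is $\det(v)\varphi^{(\ell)}$, with $\varphi$ now univariate. Since $|\det v|\le\ell^{-\ell/2}$ and $\|\varphi^{(\ell)}\|_1\le\sqrt{\ell!}$, every halfspace has $|\int_Hf|\le1$. ∎

The lower bounds on $s_\ell$ that we are aware of are only exponential in $\ell$.

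## 4 Density Estimation

### 4.1 Proof of the Upper Bounds in Theorem 1

Halfspaces have VC dimension $d+1$, so $\mathbb E\,\overline{d_H}(\nu_n,\nu)\lesssim\sqrt{d/n}$ for every $\nu$ [Ver18, Theorem 8.3.23]. For $\nu\in\mathcal G$, (1.1) and the triangle inequality then give

$$\mathbb E\,\overline{d_H}(\tilde\nu,\nu)\le2\,\mathbb E\,\overline{d_H}(\nu_n,\nu)+n^{-1/2}\lesssim\sqrt{d/n}.\tag{4.1}$$

For part (b), take expectations in (1.4) with $t=\sqrt{\log(n/d)}$, and apply (4.1) and Jensen's inequality.

For part (a) we approximate by finite mixtures.

**Lemma 2.** *Let $0<\eta\le1$ and $p=\lceil6R^2+2\log_2(1/\eta)\rceil$. Every $\nu\in\mathcal P_F(M,m,R)$ is within total variation $\eta$ of a mixture of at most $M(p+1)^m$ standard Gaussians whose means lie on the same discs.*

*Proof.* By convexity of $\mathsf{TV}$, it suffices to treat one disc, which we center at the origin. Polynomials of degree at most $p$ on the disc form a space of dimension at most $(p+1)^m$. By Carathéodory's theorem, some probability measure on the disc with at most this many atoms has the same moments as the mixing distribution up to degree $p$.

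By (1.5), the two mixtures satisfy

$$\mathsf{TV}^2\le\sum_{j>p}\frac{R^{2j}}{j!}\le\sum_{j>p}\Big(\frac{eR^2}j\Big)^j\le2^{-p}\le\eta^2.\qquad∎$$

Apply Lemma 2 to $\tilde\nu$ and to $\nu$, with $\eta=\sqrt{d/n}$. Each approximant has at most $k$ components, where $k$ is as in Theorem 1. All their means lie on $2M$ discs, and so in an affine subspace of dimension at most $2M(m+1)$. Since $\overline{d_H}\le\mathsf{TV}$, inequality (1.2) gives

$$\mathsf{TV}(\tilde\nu,\nu)\le2\eta+(4k)^{4+\log_2(M(m+1))}\big(\overline{d_H}(\tilde\nu,\nu)+2\eta\big).$$

Taking expectations and using (4.1) proves part (a). ∎

**Remark 2.** Linearity of (1.3) also gives robustness. Let $\mathcal G$ consist of the mixtures of $k$ standard Gaussians, and let $\nu$ be arbitrary. For every $\mu\in\mathcal G$,

$$\overline{d_H}(\tilde\nu,\mu)\le2\,\mathsf{TV}(\mu,\nu)+2\,\overline{d_H}(\nu,\nu_n)+n^{-1/2}.$$

Therefore

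$$\mathbb E\,\mathsf{TV}(\tilde\nu,\nu)\lesssim(4k)^{4+\log_2k}\Big(\inf_{\mu\in\mathcal G}\mathsf{TV}(\mu,\nu)+\sqrt{d/n}\Big).$$

### 4.2 Proof of the Lower Bound in Theorem 1

We use the metric entropy of the Grassmannian [Paj98]. There is a universal $c_1\in(0,1)$ such that, for $r\le d/2$, one can find at least $e^{c_1rd}$ orthogonal projections of rank $r$ with pairwise distances $\|P-P'\|_F^2\ge c_1r$.

Take $r=\lceil2\sqrt{n/(c_1d)}\rceil$. This is at most $d/2$ when $d\le n\le cd^3$ and $c$ is small. By Proposition 1, the corresponding mixtures $\nu_U$ are separated by order $r^{-1/2}$, and

$$n\,\mathrm{KL}(\nu_U\|\varphi)\le n/r\le c_1rd/4.$$

Fano's inequality gives risk of order at least $r^{-1/2}\asymp(d/n)^{1/4}$. ∎

### 4.3 The Optimal Rate in Fixed Dimension

*Proof of the upper bound in Theorem 3.* Let $H_j$ be the probabilists' Hermite polynomials, and define

$$P_\ell=\sum_{j=0}^\ell\frac{(-1/2)^j}{j!}H_{2j}.$$

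For scalar $Z$ we have $\mathbb E[H_j(Z)e^{sZ}]=s^je^{s^2/2}$ and $\mathbb E[H_i(Z)H_j(Z)]=j!\,\mathbb 1\{i=j\}$. Hence, uniformly for $|s|\le1$,

$$\mathbb E[P_\ell(Z)e^{sZ}]=e^{s^2/2}\sum_{j\le\ell}\frac{(-s^2/2)^j}{j!}=1+O(1/\ell!).$$

Also,

$$\mathbb E P_\ell(Z)^2=\sum_{j\le\ell}\binom{2j}j4^{-j}\lesssim\sqrt\ell.$$

On $\mathbb R^d$, put $P(z)=\prod_iP_\ell(z_i)$ and $W(y)=2^d\varphi(2y)P(2y)$. The estimator is

$$\hat\nu(x)=\frac{\varphi(x)}n\sum_{i=1}^n\frac{W(X_i-x)}{\varphi(X_i)}.$$

**Bias.** Write $h=\nu/\varphi=\int e_\theta\,d\pi(\theta)$. We have $e_\theta(x+y)=e_\theta(x)e^{\langle\theta,y\rangle}$. Moreover, $\int W(y)e^{\langle\theta,y\rangle}dy=1+O(1/\ell!)$ for $|\theta|\le1$. Thus

$$\mathbb E\hat\nu(x)=\varphi(x)\int W(y)h(x+y)\,dy=\nu(x)\big(1+O(1/\ell!)\big).$$

**Variance.** We use the three bounds

$$h(x+y)\le e^{|x|+|y|},\qquad\frac{\varphi(x)^2}{\varphi(x+y)}\lesssim e^{-|x|^2/4+3|y|^2/2},\qquad W(y)^2\lesssim e^{-2|y|^2}\varphi(2y)P(2y)^2.$$

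The second follows from $|x+y|^2\le\frac32|x|^2+3|y|^2$. Together they give

$$\operatorname{Var}\hat\nu(x)\le\frac1n\int W(y)^2\frac{\varphi(x)^2}{\varphi(x+y)}h(x+y)\,dy\lesssim\frac{\ell^{d/2}}n\,e^{-|x|^2/4+|x|}.$$

Integrating the bias and the standard deviation over $x$,

$$\mathbb E\|\hat\nu-\nu\|_1\lesssim\frac1{\ell!}+\frac{\ell^{d/4}}{\sqrt n}.$$

Choose $\ell=\lceil2\log n/\log\log n\rceil$, so that $\ell!\ge n$ for large $n$. An approximate $L^1$ projection onto $\mathcal P_G(d)$ makes the estimator proper and changes the bound only by a constant. ∎

## 5 Suboptimality of Random Halfspaces

The energy distance is defined by

$$\mathcal E_1^2(\mu,\nu)=\mathbb E\big[2|X-Y|-|X-X'|-|Y-Y'|\big],$$

with independent $X,X'\sim\mu$ and $Y,Y'\sim\nu$. It is shown in [GJPS23] to be a multiple of the root mean square discrepancy over halfspaces. In fixed dimension this average works as well as the best halfspace. In high dimension it does not.

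**Proposition 3.** *For all $k,d\ge1$ and $a>0$, there are mixtures $\mu,\nu$ of $k$ standard Gaussians on $\mathbb R^d$, with means in $\mathbb B(0,ak)$, such that*

$$\mathsf{TV}(\mu,\nu)\ge e^{-\pi^2/(2a^2)},\qquad\overline{d_H}(\mu,\nu)\ge\frac{\mathsf{TV}(\mu,\nu)}{2k},\qquad\mathcal E_1^2(\mu,\nu)\le4\sqrt d\,\Big(\frac{a^2k^2}d\Big)^{2k-1}.$$

*Proof.* Let $\ell=2k-1$ and let $u$ be a unit vector. For $0\le j\le\ell$, place weight $2^{1-\ell}\binom\ell j$ at the mean $(j-\ell/2)au$. Assign the even indices to $\mu$ and the odd ones to $\nu$. Then $G=\widehat{\mu-\nu}$ satisfies

$$|G(\omega)|=2\,|\sin(a\langle u,\omega\rangle/2)|^\ell\,e^{-|\omega|^2/2}.$$

Evaluating at $\omega=\pi u/a$ gives the first bound. The second is (3.2), since projection on $u$ preserves total variation.

For the third, we use $|x|=\sqrt{\pi/2}\,\mathbb E|\langle Z,x\rangle|$. We also use the univariate identity $\mathcal E_1^2=\frac1\pi\int_{\mathbb R}|\widehat\mu-\widehat\nu|^2t^{-2}dt$. With $V$ uniform on the unit sphere, these give

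$$\mathcal E_1^2(\mu,\nu)=\sqrt{2/\pi}\;\mathbb E|Z|\;\mathbb E\int_0^\infty\frac{|G(tV)|^2}{t^2}\,dt\le4\sqrt d\,(a/2)^{2\ell}\,\mathbb E\langle u,V\rangle^{2\ell}\int_0^\infty t^{2\ell-2}e^{-t^2}dt.$$

The expectation is at most $(\ell/d)^\ell$, and the integral is at most $\ell^\ell$. ∎

With $a=\pi$ and $d\ge Ck^3$, total variation is at least $e^{-1/2}$ while the energy distance is $d^{-\Omega(k)}$. With $a=1/k$, both mixtures belong to $\mathcal P_G(d)$, and letting $d\to\infty$ rules out every dimension-free lower bound on $\mathcal E_1$ in terms of $\mathsf{TV}$. Neither part of Theorem 2 therefore survives averaging over directions.

## 6 Conclusion

A single halfspace controls total variation for Gaussian mixtures in every dimension. The perceptron estimator consequently needs a sample size only linear in the ambient dimension, both for noisy piecewise affine generators and for arbitrary mixing distributions on the unit ball. In contrast with fixed dimension, this requires searching for the halfspace.

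Our guarantees are statistical, and we do not give an efficient algorithm for that search. Two further questions remain. The first is the true order of $K(k)$, which we have placed between $\sqrt k$ and $k^{O(\log k)}$. The second is whether the perceptron estimator itself attains the logarithmic factor in Theorem 3.

## Appendix A: Proof of the Lower Bound in Theorem 3

The idea is to perturb a fixed mixture by $\varphi$ times a trigonometric polynomial with frequencies up to $\sqrt\ell$, where $\ell\asymp\log n/\log\log n$.

Fix an integer $\ell\ge1$, and put

$$N=\lceil4e^5d\rceil\,\ell,\qquad\Lambda=(2e\sqrt{d\ell})^N.$$

Let $t_0,\dots,t_N$ be equally spaced in $[-d^{-1/2},d^{-1/2}]$, including the endpoints. The grid $\Gamma=\{t_0,\dots,t_N\}^d$ is symmetric and lies in the unit ball.

**Lemma 3.** *For every $\omega\in[-\sqrt\ell,\sqrt\ell]^d$ there is a real combination $u_\omega=\sum_{\theta\in\Gamma}b_{\omega,\theta}e_\theta$ such that*

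$$\sum_\theta b_{\omega,\theta}=0,\qquad\sum_\theta|b_{\omega,\theta}|\le\Lambda^d,\qquad\|u_\omega-\sin\langle\omega,\cdot\rangle\|_{L^2(\varphi)}\lesssim e^{-N}.$$

*Proof.* We first work with one coordinate. Let $\lambda_0,\dots,\lambda_N$ be the Lagrange basis for the nodes, and let $a=d^{-1/2}$. For complex $z$ with $|z|\le\sqrt\ell$,

$$\sum_l|\lambda_l(z)|\le\sum_l\frac{(|z|+a)^N}{(2a/N)^N\,l!\,(N-l)!}\le\Big(\frac{e(|z|+a)}a\Big)^N\le\Lambda.$$

We have $e_z(x)=e^{zx-z^2/2}=\sum_jz^jH_j(x)/j!$, and interpolation reproduces $z^j$ for $j\le N$. Therefore

$$\Big\|\sum_l\lambda_l(z)e_{t_l}-e_z\Big\|_{L^2(\varphi)}^2\le2\sum_{j>N}\frac{\Lambda^2+\ell^j}{j!}\le4e^{-2N}.$$

The last step uses $j!\ge(j/e)^j$ and $N\ge4e^5d\ell$.

Take $z=i\omega$ and multiply by $e^{-\omega^2/2}$. This approximates $e^{i\omega x}$ within $2e^{-N}$, with coefficients whose sum is the real number $e^{-\omega^2/2}$. Now take the product over the $d$ coordinates, and then the imaginary part. ∎

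**A separated family.** Let $\Omega=\{1,\dots,\lfloor\sqrt\ell\rfloor\}^d$ and $D=|\Omega|\asymp\ell^{d/2}$. For $s\in\mathbb R^\Omega$, put

$$T_s(x)=\sum_{\omega\in\Omega}s_\omega\sin\langle\omega,x\rangle.$$

Let $\|\cdot\|_{\mathbb T}$ be the $L^1$ norm for the uniform probability measure on $[0,2\pi]^d$. The $2\pi$-periodization of $\varphi$ is bounded above and below. Hence

$$\|T_s\|_{L^2(\varphi)}\lesssim|s|,\qquad\|T_s\|_{L^1(\varphi)}\gtrsim\|T_s\|_{\mathbb T}.$$

The function $\sum_\omega\sin^2\langle\omega,x\rangle$ is at most $D$ and has mean $D/2$ on the torus. So for a standard Gaussian vector $s$ we have $\mathbb E\|T_s\|_{\mathbb T}\ge\sqrt D/3$. The map $s\mapsto\|T_s\|_{\mathbb T}$ is $1$-Lipschitz. Gaussian concentration gives

$$\mathbb P\big(\|T_s\|_{\mathbb T}\le\sqrt D/6\big)\le e^{-D/72},\qquad\mathbb P\big(|s|>2\sqrt D\big)\le e^{-D/2}.$$

Draw $L=\lfloor e^{D/200}\rfloor$ such vectors independently. For large $D$, a union bound produces a set $\mathcal S$ of $L$ vectors such that

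$$|s|\le2\sqrt D,\qquad\|T_s-T_{s'}\|_{\mathbb T}\ge\sqrt D/6\quad\text{for all distinct }s,s'\in\mathcal S.$$

By Lemma 3, the function $\tilde T_s=\sum_\omega s_\omega u_\omega$ is within $O(De^{-N})=o(1)$ of $T_s$ in $L^2(\varphi)$. Thus, for large $\ell$,

$$\|\tilde T_s\|_{L^2(\varphi)}\lesssim\sqrt D,\qquad\|\tilde T_s-\tilde T_{s'}\|_{L^1(\varphi)}\gtrsim\sqrt D.$$

**The mixtures.** Let $\nu_0$ be the mixture with uniform mixing distribution on $\Gamma$. Since $(e_\theta+e_{-\theta})/2\ge e^{-1/2}$ for $|\theta|\le1$, we have $\nu_0\ge e^{-1/2}\varphi$. For $s\in\mathcal S$ and a constant $c_2\le1$, define

$$\nu_s=\nu_0+c_2n^{-1/2}\,\varphi\,\tilde T_s.$$

This preserves the sum of the mixing weights and changes each weight by at most $2n^{-1/2}D\Lambda^d$. We have $\log(D\Lambda^d|\Gamma|)\lesssim\ell\log\ell$. So if $\ell=\lfloor c_3\log n/\log\log n\rfloor$, with $c_3=c_3(d)$ small and $n$ large, each change is at most $1/|\Gamma|$. Hence $\nu_s\in\mathcal P_G(d)$.

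Finally,

$$n\,\mathrm{KL}(\nu_s\|\nu_0)\le n\int\frac{(\nu_s-\nu_0)^2}{\nu_0}\lesssim c_2^2D,\qquad\mathsf{TV}(\nu_s,\nu_{s'})\gtrsim c_2\sqrt{D/n}.$$

For small $c_2=c_2(d)$, the first quantity is at most $\frac14\log L$. Fano's inequality gives minimax risk of order at least

$$\sqrt{\frac Dn}\asymp\frac1{\sqrt n}\Big(\frac{\log n}{\log\log n}\Big)^{d/4}.\qquad∎$$
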